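\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Ctx}{\mathcal{C}_T}
\newcommand{\ZZ}{\textsf{ZZ}}
\newcommand{\ZZT}{\textsf{ZZT}}
\newcommand{\LFCS}{\textsc{LFCS}}
\newcommand{\LCCS}{\textsc{LCCS}}
\newcommand{\CPC}{\textsc{CPC}}
\newcommand{\TCPR}{\textsc{TCPR}}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\parent}{parent}
\DeclareMathOperator{\rank}{rank}
\def\dd{\mathinner{.\,.}}

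\title{The ZigZag Trie in Linear Time,\\ with Tight Bounds for Contextual Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ZigZag Trie (\ZZT) of a text $T$ of length $n$ is the compacted trie of the $n$ strings obtained by reading $T$ outwards from each position. It gathers in one subtree all contexts of a pattern $P$, that is, all pairs $(L,R)$ with $|L|=|R|$ such that $LPR$ occurs in $T$. Li et al., who introduced this index, construct it in $\cO(n\log n)$ time. We construct it in the optimal $\cO(n)$ time, deterministically, for every integer alphabet of size $\sigma=n^{\cO(1)}$ and every order of left and right steps. Adding dictionaries to its nodes costs the same as it does for a suffix tree.

We also settle the query time for counting and ranking contexts. Let $m=|P|$ and $t_\sigma=\log(2+\log\sigma/\log\log n)$, which is constant for polylogarithmic alphabets. We count the contexts of a given length in $\cO(m+t_\sigma)$ time and $\cO(n)$ space. We report the $k$ highest-scoring ones in $\cO(m+k+t_\sigma)$ time, using $\cO(n)$ space for frequency and $\cO(n\log^{\epsilon}n)$ space for any occurrence-based score. For counting and for general scores, no index of size $n\log^{\cO(1)}n$ avoids the term $t_\sigma$. Finally, we find longest frequent and longest common contextual superstrings in $\cO(m)$ time and linear space when the threshold is part of the query.
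\end{abstract}

\section{Introduction}

A text index stores a string $T$ so that questions about a pattern $P$ can be answered without scanning $T$. In a repetitive text, many occurrences of $P$ have identical surroundings, and the distinct surroundings can be more informative than the occurrences. Navarro~\cite{Nav20} formalized this through the \emph{context} $\Ctx(P,q)$, the set of pairs $(L,R)$ of length-$q$ strings for which $LPR$ is a substring of $T$. Indexes for reporting~\cite{Nav20,ACGT23,NO26} and counting~\cite{CPC} such pairs followed.

\subsection{The ZigZag Trie}

Li, Gibney, Thankachan, Shah, Loukides, and Pissis~\cite{ZZT} recently designed an index for these questions. With each position $i$ they associate the string $Z_i=T[i]T[i+1]T[i-1]T[i+2]\cdots$, and $\ZZT(T)$ is the compacted trie of $Z_1,\dots,Z_n$. Going two letters deeper in this trie extends a substring by one letter on each side, so $\Ctx(P,q)$ is one level of one subtree.

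Their main theorem constructs $\ZZT(T)$ in $\cO(n\log n)$ time by comparison-sorting the strings $Z_i$. Linear-time suffix sorting does not apply directly, because a suffix of $Z_i$ is in general not another ZigZag string. We build the trie from the root downwards instead.

\begin{tcolorbox}[colback=gray!10,colframe=gray!50,title=Why is sorting unnecessary?]
All occurrences of a substring $X$ agree on some $\lambda$ letters to their left and some $\rho$ letters to their right. The suffix trees of $T$ and of its reverse give $\lambda$ and $\rho$ in constant time. Below $X$, the ZigZag Trie first branches when one of these two margins runs out. It then branches exactly as the corresponding suffix tree does, and there the children are already sorted.
\end{tcolorbox}

\subsection{Contextual Queries}

In each problem below, $P$ has length $m$, and a string $LPR$ is reported as a position and a length.

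\paragraph{Longest Frequent and Longest Common Contextual Superstring.} Both problems were introduced in~\cite{ZZT} with a threshold fixed at construction time. We let the query choose it.

\begin{problem}[\LFCS{} and \LCCS]\label{prob:lfcs}
Preprocess a text (\LFCS) or a collection of texts (\LCCS) of total length $n$. On input $P$ and $\tau\ge1$, find a longest $LPR$ with $|L|=|R|$ that has at least $\tau$ occurrences (\LFCS) or is contained in at least $\tau$ texts (\LCCS), or state that there is none.
\end{problem}

\paragraph{Contextual Pattern Counting.} This is the equal-length case of a problem from~\cite{CPC}.

\begin{problem}[\CPC]
Preprocess $T$. On input $P$ and $q\ge0$, return $|\Ctx(P,q)|$.
\end{problem}

\paragraph{Top-$k$ Contextual Pattern Retrieval.} A scoring function $f_T$ is \emph{occurrence-based} if $f_T(X)$ depends only on the set of positions at which the occurrences of $X$ are centered. The three functions used in~\cite{ZZT} (frequency, span, and proximity) are of this kind. The index of~\cite{ZZT} also relies on this property, as it keeps one score per trie node. As there, we assume that $f_T$ can be evaluated on a substring of $T$ in $\cO(1)$ time.

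\begin{problem}[\TCPR]
Preprocess $T$ and an occurrence-based $f_T$. On input $P$, $q\ge0$, and $k\ge1$, return, in any order, $k$ pairs $(L,R)\in\Ctx(P,q)$ with the largest values $f_T(LPR)$, or all pairs if there are fewer than $k$.
\end{problem}

\subsection{Contributions}

Let $\sigma=n^{\cO(1)}$ be the alphabet size, let $\epsilon>0$ be any constant, and put
\[
t_\sigma=\log\Bigl(2+\frac{\log\sigma}{\log\log n}\Bigr).
\]
Then $t_\sigma=\cO(\log\log n)$ always, and $t_\sigma=\cO(1)$ for $\sigma=\log^{\cO(1)}n$.

\begin{enumerate}
\item Our main result is a deterministic $\cO(n)$-time construction of $\ZZT(T)$ (Theorem~\ref{thm:main}). It covers collections and arbitrary orders of left and right steps. Constant-time child dictionaries can be added in $\cO(n)$ time, deterministically for polylogarithmic alphabets and in expectation for all alphabets. We do not remove this last use of randomness; doing so is equivalent to an open problem on static dictionaries (Section~\ref{sec:construction}).

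\item We answer \LFCS{} and \LCCS{} queries for all thresholds in $\cO(m)$ time with a single index of size $\cO(n)$ (Theorem~\ref{thm:lfcs}). The same bounds were known for one fixed threshold~\cite{ZZT}.

\item We answer \CPC{} queries in $\cO(m+t_\sigma)$ time with an index of size $\cO(n)$ (Theorem~\ref{thm:cpc}). The index of~\cite{CPC}, which also allows $|L|\ne|R|$, has polylogarithmic overheads in both measures.

\item We answer \TCPR{} queries in $\cO(m+k+t_\sigma)$ time with an index of size $\cO(n\log^\epsilon n)$, or $\cO(n)$ if the score is frequency (Theorems~\ref{thm:tcpr} and~\ref{thm:tf}). The previous bounds were $\cO(m+k+\log^3n)$ time and $\cO(n\log^3n)$ size~\cite{ZZT}.

\item We show that indexes of size $n\log^{\cO(1)}n$ need $\Omega(t_\sigma)$ query time for \CPC{} and for \TCPR{} with general scores, even if $m=k=1$ (Theorem~\ref{thm:lower}). Hence, in near-linear space, \TCPR{} admits $\cO(m+k)$-time queries for all occurrence-based scores exactly when the alphabet is polylogarithmic.
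\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} lists our tools and Section~\ref{sec:construction} gives the construction. The indexes appear in Sections~\ref{sec:lfcs}--\ref{sec:tcpr} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:related} credits related work, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings.} The text $T[1\dd n]$ is over the alphabet $[1,\sigma]$, and $X^R$ is the reverse of a string $X$. The terminator $\$$ is smaller than every letter. We use a word RAM with $\Theta(\log n)$-bit words, measure space in words unless we say bits, and write $\tO$ to hide factors polylogarithmic in $n$. We assume $n\ge4$ and put $h=\lceil\log n\rceil$.

\paragraph{Tries and Suffix Trees.} The \emph{string depth} $\sd(v)$ of a node in a compacted trie is the length of its path label, and its \emph{depth} is the number of edges above it. Every stored string ends with a terminator. We write $\len(v)$ for the length of the path label without it, so $\len(v)=\sd(v)-1$ for leaves and $\len(v)=\sd(v)$ otherwise. The \emph{locus} of $X$ is $(v,|X|)$, where $v$ is the highest node whose label starts with $X$. A node counts as its own ancestor and descendant. The suffix tree $\ST(T)$, with sorted children, can be built in deterministic $\cO(n)$ time~\cite{Far97}.

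\begin{lemma}[\cite{BKPR21}]\label{lem:wa}
After deterministic $\cO(n)$-time preprocessing, the locus of $T[i\dd j]$ in $\ST(T)$ can be found from $i$ and $j$ in $\cO(1)$ time.
\end{lemma}

\paragraph{Further Tools.} Section~\ref{sec:construction} needs nothing else to build the trie. Our indexes use the following results. Each structure has a near-linear construction, and lookup tables are shared.

\begin{description}
\item[(T1) Size-constrained ancestors~\cite{BNP24}.] Suppose that each node of a tree has a positive integer weight, at most its subtree size and at most the weight of its parent. After linear-time preprocessing, the lowest ancestor of a given node with weight at least a given $\tau$ is found in $\cO(1)$ time.
\item[(T2) Range maxima~\cite{FH11}.] An array of length $p$ can be encoded in $\cO(p)$ time and bits so that the position of a maximum in any range is found in $\cO(1)$ time, without the array.
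\item[(T3) Elias--Fano codes~\cite{Eli74,Mun96}.] A monotone sequence of $p$ integers in $[0,U]$ takes $\cO(p+p\log(1+U/p))$ bits with $\cO(1)$-time access. A bit vector takes linearly many bits with $\cO(1)$-time prefix counts.
\item[(T4) Predecessor search~\cite{PT06}.] A set of $p$ integers in $[1,U]$, $U=n^{\cO(1)}$, takes $\cO(p)$ words so that the number of its elements not exceeding a given integer is found in $\cO(\log(2+\log U/\log\log n))$ time.
\item[(T5) Succinct SB-trees~\cite{GORR09}.] For a sorted list of $p\le h$ integers of $\cO(\log n)$ bits, an index of $\cO(p\log\log n)$ bits answers the query of (T4) with $\cO(1)$ time and $\cO(1)$ accesses to the list.
\item[(T6) Range counting~\cite{JMS04}.] For $\cO(n)$ points on an $\cO(n)\times\cO(n)$ grid, $\cO(n)$ words suffice to count the points in a rectangle in $\cO(\log n/\log\log n)$ time.
\item[(T7) Selection~\cite{Fre93}.] The $k$ largest entries of a heap-ordered tree of constant degree are found in $\cO(k)$ time. Hence the $k$ largest entries of $p$ non-increasing lists with sequential access are found in $\cO(p+k)$ time: arrange the heads in a binary heap and hang each list from its head.
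\item[(T8) Persistent lists~\cite{DSST89}.] All versions of a linked list under $p$ insertions and deletions can be kept in $\cO(p)$ records, each with $\cO(1)$ entries, pointers, and version numbers. Any version can be read from its head in $\cO(1)$ time per entry.
\end{description}

\section{Constructing the ZigZag Trie}\label{sec:construction}

\paragraph{Definitions.} A \emph{schedule} declares each step $2,\dots,n+1$ to be left or right. Let $a(\ell)$ and $b(\ell)$ be the numbers of left and right steps among $2,\dots,\ell$. The \emph{window} of length $\ell$ with center $i$ is
\[
W(i,\ell)=T[i-a(\ell)\dd i+b(\ell)],
\]
provided that it lies inside $T$. The string $Z_i$ starts with $T[i]$, and its $\ell$th letter is the one that $W(i,\ell)$ adds to $W(i,\ell-1)$. It ends when the next window would leave $T$. We define $\ZZT(T)$ as the compacted trie of the strings $Z_i\$$, and call the leaf of $Z_i\$$ leaf $i$. With $T[0]=T[n+1]=\$$, the terminator is read by the same rule as the letters.

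The trie of~\cite{ZZT} uses the \emph{alternating} schedule, with $a(\ell)=\lceil\ell/2\rceil-1$ and $b(\ell)=\lfloor\ell/2\rfloor$. Its asymmetric variants use other periodic schedules.

For a nonempty string $X$, let $\ZZ(X)$ list its letters in schedule order, starting from position $a(|X|)+1$, and let $\cen(X)=\{i: W(i,|X|)=X\}$. The string $Z_i$ starts with $\ZZ(X)$ if and only if $i\in\cen(X)$. Thus $\cen(X)$ is the set of leaves below the locus of $\ZZ(X)$.

\begin{lemma}\label{lem:jump}
Let $X$ have length $\ell\ge1$ and at least two occurrences in $T$. Let $(v,\ell)$, $(v',\ell)$, and $(u,\ell)$ be the loci of $X$ in $\ST(T)$, of $X^R$ in $\ST(T^R)$, and of $\ZZ(X)$ in $\ZZT(T)$. Put $\rho=\sd(v)-\ell$, $\lambda=\sd(v')-\ell$, and
\[
\ell^*=\max\{j:\ a(j)\le a(\ell)+\lambda\ \text{ and }\ b(j)\le b(\ell)+\rho\}.
\]
Then $\sd(u)=\ell^*$. For each $i\in\cen(X)$, the edge from $u$ towards leaf $i$ starts with the same symbol as
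\begin{itemize}
\item the edge from $v$ towards the leaf of $T[i-a(\ell)\dd n]$, if step $\ell^*+1$ is right;
\item the edge from $v'$ towards the leaf of $(T[1\dd i+b(\ell)])^R$, if step $\ell^*+1$ is left.
\end{itemize}
\end{lemma}

\begin{proof}
As $X$ occurs twice, $v$ and $v'$ are branching nodes, and their labels contain no terminator. So all occurrences of $X$ are followed by the same $\rho$ letters and preceded by the same $\lambda$ letters. For $i\in\cen(X)$, the window $W(i,\ell^*)$ stays within these margins. It therefore lies inside $T$ and does not depend on $i$. In particular $\ell^*\le n$, and the strings $Z_i$ with $i\in\cen(X)$ share their first $\ell^*$ letters.

Suppose that step $\ell^*+1$ is right. Then $a(\ell^*+1)=a(\ell^*)$, so the maximality of $\ell^*$ gives $b(\ell^*)=b(\ell)+\rho$. Symbol $\ell^*+1$ of $Z_i\$$ is thus $T[i+b(\ell)+\rho+1]$. Since $a(\ell)+b(\ell)=\ell-1$, this is symbol $\sd(v)+1$ of $T[i-a(\ell)\dd n]\$$. As $i$ ranges over $\cen(X)$, these suffixes range over all leaves below $v$. Because $v$ branches, at least two different symbols appear, and so $\sd(u)=\ell^*$. A left step is symmetric.
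\end{proof}

\paragraph{Construction.} Build $\ST(T)$ and $\ST(T^R)$, apply Lemma~\ref{lem:wa} to both, and store at each of their nodes one leaf below it. For $x\in[0,2n]$, tabulate $A[x]=\max\{j:a(j)\le x\}$ and $B[x]=\max\{j:b(j)\le x\}$. All this takes $\cO(n)$ time. Now $\ell^*=\min(A[a(\ell)+\lambda],B[b(\ell)+\rho])$ and $|Z_i|=\min(A[i-1],B[n-i])$ are available in constant time.

The procedure $\textsc{Build}(i,\ell)$ returns the subtree at the locus of $Z_i[1\dd\ell]$:
\begin{enumerate}
\item Find $v$ and $v'$ for $X=W(i,\ell)$. If $v$ is a leaf, then $X$ occurs once; return leaf $i$.
\item Compute $\ell^*$ and create a node $u$ with path label $Z_i[1\dd\ell^*]$, stored as the pair $(i,\ell^*)$.
\item If step $\ell^*+1$ is right, scan the children of $v$ in order, and otherwise those of $v'$. Convert the leaf stored at each child into a center $j$. The suffix $T[p\dd n]$ gives $j=p+a(\ell)$, and the reversed prefix $(T[1\dd p])^R$ gives $j=p-b(\ell)$. If the child's edge starts with a terminator, attach leaf $j$ to $u$. Otherwise attach $\textsc{Build}(j,\ell^*+1)$. Finally return $u$.
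\end{enumerate}
The root receives one subtree $\textsc{Build}(i,1)$ for each distinct letter $T[i]$, in the order given by the root of $\ST(T)$.

By Lemma~\ref{lem:jump}, step 3 produces every child of $u$ exactly once and in sorted order. Correctness follows by induction on the number of leaves. We spend $\cO(1)$ time per node and edge of the output, which has at most $2n$ nodes.

\begin{example}
Let $T=\texttt{banana}$, with the alternating schedule. For $X=\texttt{n}$ we have $\lambda=\rho=1$, so $\ell^*=3$ and $u$ has label $\ZZ(\texttt{ana})=\texttt{naa}$. Step $4$ is right. The node \texttt{na} of $\ST(T)$ has edges starting with $\$$ and \texttt{n}, and these give the leaves $Z_5=\texttt{naa}$ and $Z_3=\texttt{naanba}$. For $X=\texttt{an}$ we have $\lambda=0$, so $\ell^*=2$, and the branching letters \texttt{b} and \texttt{n} come from $\ST(T^R)$.
\end{example}

For a collection $T_1,\dots,T_c$, the ZigZag strings of $T_j$ end with their own terminator $\$_j$. We run the same procedure on the suffix trees of $T_1\$_1\cdots T_c\$_c$ and $T_1^R\$_1\cdots T_c^R\$_c$. Each terminator occurs once in each of these strings, so the labels of branching nodes contain none. The proof of Lemma~\ref{lem:jump} then applies unchanged.

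\paragraph{Locating Windows.} Consider a node $u$ created in step 2. If step $\ell^*+1$ is right, then $W(i,\ell^*)$ is followed by two different symbols, so it labels a node of $\ST(T)$. We find that node by Lemma~\ref{lem:wa} and store a pointer from it to $u$. For a left step we use $\ST(T^R)$. Given any window $W(i,\ell)$ later, we return leaf $i$ if the window occurs once, and otherwise compute $\ell^*$ and follow this pointer.

\paragraph{Main Result.} A traversal of the trie lists the $Z_i$ in sorted order, together with the lengths of the common prefixes of neighbors. These lists are the ZigZag array and the ZigZag LCP array of~\cite{ZZT}. We have proved:

\begin{theorem}\label{thm:main}
For every schedule and every text or collection of total length $n$ over an alphabet $[1,n^{\cO(1)}]$, the ZigZag Trie, the ZigZag array, and the ZigZag LCP array can be constructed deterministically in $\cO(n)$ time and space. Afterwards, the locus of any prefix $Z_i[1\dd\ell]$ can be found from $i$ and $\ell$ in $\cO(1)$ time.
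\end{theorem}

\paragraph{Querying.} To search for $\ZZ(P)$ we must select children by their first letters. The options are those available for suffix trees.
\begin{center}
\begin{tabular}{lll}
\hline
Alphabet size & Preprocessing time & Search time\\
\hline
$\log^{\cO(1)}n$ & $\cO(n)$, deterministic~\cite{PT14} & $\cO(m)$\\
$n^{\cO(1)}$ & $\cO(n)$, expected~\cite{FKS84} & $\cO(m)$\\
$n^{\cO(1)}$ & $\cO(n)$, deterministic~\cite{FG15} & $\cO(m+\log\log\sigma)$\\
$n^{\cO(1)}$ & $\cO(n(\log\log n)^2)$, deterministic~\cite{Ruz08} & $\cO(m)$\\
\hline
\end{tabular}
\end{center}
All four use $\cO(n)$ space and have worst-case search times. In~\cite{ZZT}, the indexes for fixed-threshold \LFCS{} and \LCCS{} and for contextual complexity take linear time to build from the trie. With any of the first three options, they now take linear time to build from the text.

Constant-time child lookups with deterministic linear preprocessing, for all polynomial alphabets, are equivalent to a deterministic linear-time construction of linear-size, constant-time dictionaries over polynomial universes. Indeed, one such dictionary can hold all pairs (node, letter). Conversely, if we write the keys as a text, child lookup at the root answers membership. Whether such a construction exists is open; see~\cite{Dict26}.

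From now on the schedule is alternating, and $(u,m)$ denotes the locus of $\ZZ(P)$, found in $\cO(m)$ time. If this locus does not exist, or if $m+2q>n$, there is nothing to report. Note that $u$ has depth at most $m$. We call a non-root node $v$ \emph{alive at $\ell$} if $\sd(\parent(v))<\ell\le\len(v)$. As observed in~\cite{ZZT}, the pairs in $\Ctx(P,q)$ correspond bijectively to the descendants of $u$ alive at $\ell=m+2q$. The leaves below such a node form $\cen(LPR)$, and any one of them, say $i$, gives the occurrence $LPR=W(i,\ell)$.

\section{Index for \LFCS{} and \LCCS}\label{sec:lfcs}

\paragraph{Construction.} Let $\fr(v)$ be the number of leaves below $v$ for \LFCS. For \LCCS, let it be the number of texts with a leaf below $v$, computed in linear time~\cite{Hui92}. Both satisfy the conditions of (T1). Rank the leaves from left to right. For $\tau\le\fr(\mathrm{root})$ and $1\le j\le n/\tau$, let $v_\tau(j)$ be the lowest ancestor with $\fr\ge\tau$ of the leaf of rank $j\tau$, and put
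\[
G_\tau[j]=\len(v_\tau(j)).
\]
By (T1), any entry can be computed in $\cO(1)$ time. We store only the encodings (T2) of the arrays $G_\tau$. They take $\cO(\sum_\tau n/\tau)=\cO(n\log n)$ bits, which is $\cO(n)$ words.

\paragraph{Querying.} If $\fr(u)<\tau$, there is no answer. Otherwise we need a descendant $v$ of $u$ with $\fr(v)\ge\tau$ and maximum $\len(v)$. The answer is then the window of length $m+2\lfloor(\len(v)-m)/2\rfloor$ around any leaf below $v$.

The indices $j$ for which the leaf of rank $j\tau$ is below $u$ form a range $J$. For each $j\in J$, the node $v_\tau(j)$ is a descendant of $u$ with $\fr\ge\tau$. Conversely, an optimal $v$ has at least $\tau$ consecutive leaves, so one of them has rank $j\tau$ with $j\in J$. Then $v_\tau(j)$ is a descendant of $v$, and $G_\tau[j]\ge\len(v)$. Hence one range maximum query on $J$ finds an optimal node.

\paragraph{Main Result.}

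\begin{theorem}\label{thm:lfcs}
With $\tau$ given in the query, \LFCS{} and \LCCS{} have indexes of size $\cO(n)$ and query time $\cO(m)$. They can be built in $\cO(n\log n)$ time.
\end{theorem}

The same arrays list all frequent contexts, which we will need for \TCPR. In the rest of the paper, $\fr(v)$ is the number of leaves below $v$.

\begin{lemma}\label{lem:frequent}
With $\cO(n)$ space, given the locus $(u,m)$, $\ell\ge m$, and $\tau\ge1$, we can list the descendants $v$ of $u$ that are alive at $\ell$ and have $\fr(v)\ge\tau$. Producing the first $z$ of them, or the whole list if it is shorter, takes $\cO(z+1)$ time.
\end{lemma}

\begin{proof}
We have $G_\tau[j]\ge\ell$ if and only if the leaf of rank $j\tau$ has an ancestor alive at $\ell$ with $\fr\ge\tau$. Every node to be listed has such a leaf, and nodes alive at $\ell$ have disjoint intervals of leaves. Start with the interval of $u$, and find the maximum $G_\tau[j]$ with $j\tau$ in the interval. If there is none, or it is less than $\ell$, discard the interval. Otherwise find the alive ancestor by Theorem~\ref{thm:main}, report it, remove its leaves, and recurse on the two remaining intervals. Each interval costs $\cO(1)$ time, and each report creates two intervals.
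\end{proof}

\section{Index for \CPC}\label{sec:cpc}

\paragraph{Definitions.} We view string depth as time. Each non-root node $v$ has two \emph{events}: a birth at time $\sd(\parent(v))+1$ and a death at time $\len(v)+1$. It is alive at $\ell$ exactly when it has been born and has not died by time $\ell$. Number the $N=\cO(n)$ events in order of time, with births first among ties. Let $E_u$ be the sorted list of the numbers of the events in the subtree of $u$, and let $n_u=|E_u|$. Let $\rank(u,\ell)$ count the events of $E_u$ with time at most $\ell$.

\begin{lemma}\label{lem:rank}
A structure of size $\cO(n)$, built in $\tO(n)$ time, computes $\rank(u,\ell)$ in $\cO(d+t_\sigma)$ time for any node $u$ of depth $d$. The same holds if only births, or only deaths, are counted.
\end{lemma}

\begin{proof}
The argument works for any subset of the events. A table converts $\ell$ into the number $z$ of events with time at most $\ell$, so we must count the entries of $E_u$ that are at most $z$. Put $h_0=\lceil\log n/\log\log n\rceil$. For $d>h_0$, apply (T6) to the points (preorder rank of the node, event number); a query takes $\cO(d)$ time. For nodes of depth at most $h_0$ we store three things.

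\emph{Access to the lists.} For each non-root $u$, encode by (T3) the positions of the entries of $E_u$ within $E_{\parent(u)}$. Any entry of $E_u$ is then recovered in $\cO(d)$ time by walking to the root. An event costs $\cO(1+\log(n_{\parent(u)}/n_u))$ bits at $u$. Along its path these costs telescope to $\cO(h_0+\log N)$ bits, so the total is $\cO(n)$ words.

\emph{Search within a block.} Cut each $E_u$ into blocks of $h$ entries and index each block by (T5). This takes $\cO(Nh_0\log\log n)$ bits, again $\cO(n)$ words. Once the right block is known, $\cO(1)$ accesses complete the query in $\cO(d)$ time.

\emph{Finding the block.} Sample every $h$th entry of each $E_u$. It suffices to count the samples that are at most $z$. Let $s_d\le(\sigma+1)^d$ be the number of nodes of depth $d$, and cut $[1,N]$ into chunks of length $s_dh$. For each node of depth $d$ and each chunk, store the number of the node's samples before the chunk, and the structure (T4) for its samples inside the chunk. At depth $d$ there are at most $N/h+s_d$ node--chunk pairs and at most $N/h$ samples. Over all $d\le h_0$, this is $\cO(n)$ words. A search runs in a universe of size $s_dh$, so it takes time
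\[
\cO\Bigl(\log\Bigl(2+\frac{d\log(\sigma+1)+\log h}{\log\log n}\Bigr)\Bigr)=\cO(\log(d+1)+t_\sigma).\qedhere
\]
\end{proof}

\paragraph{Main Result.} The size of $\Ctx(P,q)$ is the number of births minus the number of deaths in the subtree of $u$ up to time $m+2q$. Since $u$ has depth at most $m$, Lemma~\ref{lem:rank} gives:

\begin{theorem}\label{thm:cpc}
\CPC{} has an index of size $\cO(n)$ and query time $\cO(m+t_\sigma)$. It can be built in $\tO(n)$ time.
\end{theorem}

\section{Indexes for \TCPR}\label{sec:tcpr}

We call the non-root nodes of $\ZZT(T)$ \emph{items} and group them by two trees, each with $\cO(n)$ nodes and $\cO(h)$ levels. The tree $H_1$ consists of the nodes of $\ZZT(T)$ of depth at most $h$. The tree $H_2$ is a balanced binary tree whose leaves are the items in preorder. For $x\in H_1$, let $I_x$ be the set of items in the subtree of $x$ in $\ZZT(T)$. For $x\in H_2$, let it be the set of items below $x$ in $H_2$. Either way, $I_x$ is an interval in preorder. We define $E_x$, $n_x$, and $\rank(x,\ell)$ from the events of $I_x$, as before. On each level, the $n_x$ sum to at most $N$.

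The subtree of $u$ is a disjoint union of $\cO(m)$ sets $I_x$, its \emph{pieces}, whose ranks at $\ell$ can be found in $\cO(m+t_\sigma)$ total time. If $u$ has depth at most $h$, it is a single piece in $H_1$, and Lemma~\ref{lem:rank} applies. Otherwise $m>h$, and we use the usual decomposition of an interval into $\cO(h)$ nodes of $H_2$. Each internal node of $H_2$ keeps a bit vector telling which child receives each event. Prefix counts (T3) then carry the rank down from the root in $\cO(1)$ time per node.

\subsection{General Scores}

Sort the items by score, breaking ties arbitrarily, and call the position of an item in this order its \emph{weight}. Items that are never alive can be placed anywhere. Put $K=h^2$. The \emph{top list} of $x$ at $\ell$ holds the $K$ heaviest items of $I_x$ alive at $\ell$, or all of them if there are fewer, in decreasing order of weight.

\paragraph{Construction.} Explicit top lists would be too large. We give the items short local names and decode a name only when it is read.

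\begin{lemma}\label{lem:decode}
With $\cO(n\log^\epsilon n)$ space, any entry of any list $E_x$ can be accessed in $\cO(1)$ time.
\end{lemma}

\begin{proof}
This is the ball-inheritance technique of~\cite{Cha88,CLP11}, applied to trees that need not be balanced. Let $D=\lceil h^\epsilon\rceil\ge2$. A node $x$ of depth $d\ge1$ has \emph{type} $t$ if $D^t$ is the largest power of $D$ dividing $d$. Link $x$ to its ancestor $y$ of depth $D^{t+1}\lfloor d/D^{t+1}\rfloor$, and encode by (T3) the positions of $E_x$ within $E_y$. Following a link increases the type or reaches the root. There are $\cO(1/\epsilon)$ types, so an access takes constant time.

Consider an event with path $x_0,x_1,\dots$ from the root. In a link from depth $d$ to depth $d'$, it costs $\cO(1+\sum_{d'<e\le d}\log(n_{x_{e-1}}/n_{x_e}))$ bits. Each $e$ is covered by fewer than $D$ links of each type, and the logarithms sum to at most $\log N$ over the whole path. The event thus costs $\cO(h+D\log N)$ bits, or $\cO(D)$ words.
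\end{proof}

\begin{lemma}\label{lem:top}
With $\cO(n\log^\epsilon n)$ space, given $x$ and $\rank(x,\ell)$, we can read the top list of $x$ at $\ell$ in $\cO(1)$ time per item. We can also find its $K$th item, or learn that there is none, in $\cO(1)$ time.
\end{lemma}

\begin{proof}
Let \emph{state} $r$ be the set of items whose birth, but not death, is among the first $r$ events of $E_x$. State $0$ is empty, and state $\rank(x,\ell)$ is the set alive at $\ell$. Cut $E_x$ into blocks of $Kh$ events. An item \emph{spans} a block if it is born before the block and dies after it. The \emph{candidates} of a block are the items with an event in it and the $K$ heaviest items spanning it. Suppose that event $r$ is in the block. An item of state $r$ that is not a candidate spans the block, so state $r$ has $K$ heavier items. Thus the $K$ heaviest items of state $r$ are candidates.

Store the spanning candidates explicitly. Nothing spans the last block, so this takes at most $n_x/h$ words for $x$, and $\cO(n)$ words overall. Name each candidate by its index in this explicit list or by the offset of one of its events in the block. A name has $\cO(\log\log n)$ bits, and Lemma~\ref{lem:decode} turns it into an item in constant time.

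Sweep the block, keeping the names of the candidates in the current state in a list sorted by weight. Record all versions by (T8). For each event, also store the head of its version and the name in position $K$, if any. The number of updates, including the initial insertions, is linear in the length of the block. All pointers and version numbers are local to the block and have $\cO(\log\log n)$ bits. Over $\cO(h)$ levels this takes $\cO(n\log\log n)$ words.
\end{proof}

\paragraph{Querying.} If $k\le K$, the answer lies in the top lists of the pieces, and (T7) selects it in $\cO(m+k)$ time.

Let $k>K$. We can now afford $\cO(h)$ time, so we decompose the subtree of $u$ in $H_2$, whatever its depth. Call these nodes the \emph{frontier}. A node $x$ is \emph{full} if its top list has $K$ items; then $\kappa(x)$ is the weight of the last one. Let $g=\cO(h)$ be the number of levels of $H_2$. We repeatedly \emph{expand} the full frontier node with the largest $\kappa$, replacing it by its two children. We stop when no frontier node is full, or after $g\lceil k/K\rceil$ expansions. With a binary heap, this takes $\cO(g\lceil k/K\rceil h)=\cO(k)$ time. We then apply (T7) to the top lists of the $\cO(k)$ frontier nodes.

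If no frontier node is full, these lists contain every alive descendant of $u$. Otherwise, let $\kappa^*$ be the value of $\kappa$ at the last expansion. A full child never has a larger $\kappa$ than its parent. So every expanded node has $\kappa\ge\kappa^*$, and every full frontier node has $\kappa\le\kappa^*$. The expanded nodes form a forest with at most $g$ levels, which therefore has at least $\lceil k/K\rceil$ leaves. Their item sets are disjoint, so at least $k$ alive descendants of $u$ have weight at least $\kappa^*$. An alive item missing from the top list of its frontier node $x$ has weight less than $\kappa(x)\le\kappa^*$. It is thus not among the $k$ heaviest, and the answer is correct.

\paragraph{Main Result.} The lists $E_x$ have total length $\cO(n\log n)$, and each is swept with a balanced search tree. This gives:

\begin{theorem}\label{thm:tcpr}
For every occurrence-based scoring function, \TCPR{} has an index of size $\cO(n\log^\epsilon n)$ and query time $\cO(m+k+t_\sigma)$. It can be built in $\tO(n)$ time.
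\end{theorem}

\subsection{Frequency Scores in Linear Space}

When the score is frequency, Lemma~\ref{lem:frequent} already lists the contexts above any threshold. It remains to find a good threshold, and for this $\cO(1)$ bits per event and level suffice.

\paragraph{Construction.} The $s$th largest frequency can rise and fall with $\ell$. We approximate it by a difference of two monotone sequences, which compress well.

\begin{lemma}\label{lem:theta}
With $\cO(n)$ space, given $x$, $\rank(x,\ell)$, and a power of two $s$, we can compute in $\cO(1)$ time an integer $\theta(x,s)\ge0$ with the following properties. Among the items of $I_x$ alive at $\ell$, fewer than $4s$ have $\fr>\theta(x,s)$; and if $\theta(x,s)\ge1$, at least $s$ have $\fr\ge\theta(x,s)$.
\end{lemma}

\begin{proof}
For $s>n_x$, return $0$. Call an item \emph{inner} if its whole subtree lies in $I_x$. The other items of $I_x$ are ancestors of the first node after $I_x$ in preorder, so at most one of them is alive at any time. The inner items form a forest. Define $\Phi_t(\ell)$ as the sum of the $t$ largest frequencies of inner items alive at $\ell$, padded with zeros, plus the frequencies of the roots of this forest born after $\ell$. The nodes counted have disjoint sets of leaves, so $0\le\Phi_t(\ell)\le n_x$.

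The function $\Phi_t$ is non-increasing. Indeed, for $\ell<\ell'$, each inner item alive at $\ell'$ descends from an inner item alive at $\ell$ or from a root born in $(\ell,\ell']$. Any $t$ items alive at $\ell'$ have disjoint sets of leaves. Their total frequency is therefore at most that of $t$ inner items alive at $\ell$ plus that of these roots.

Let $\ell_0=0$, and let $\ell_j$ be the time of the $(js)$th event of $E_x$, for $1\le j\le n_x/s$. Store the sequences $\Phi_{2s}(\ell_j)$ and $\Phi_{3s}(\ell_j)$ by (T3), in $\cO((n_x/s)\log(2s))$ bits. Over all $s$ this is $\cO(n_x)$ bits, including $\cO(\log^2n_x)$ bits of offsets. Over all levels it is $\cO(n)$ words.

For a query, put $j=\lfloor\rank(x,\ell)/s\rfloor$ and return
\[
\theta=\bigl\lfloor(\Phi_{3s}(\ell_j)-\Phi_{2s}(\ell_j))/s\bigr\rfloor.
\]
This is the rounded average of the frequencies ranked $2s+1,\dots,3s$ among the inner items alive at $\ell_j$. So at time $\ell_j$, fewer than $3s$ of those items have $\fr>\theta$, and if $\theta\ge1$, more than $2s$ have $\fr\ge\theta$. Fewer than $s$ events of $E_x$ occur in $(\ell_j,\ell]$, and at most one alive item is not inner. Both claims follow.
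\end{proof}

\paragraph{Querying.} For each of the $p=\cO(m)$ pieces $x$, consider the non-increasing list
\[
y_x(i)=\min\{\theta(x,s): s\text{ is a power of two and }s<2i\},\qquad i=1,2,\dots,
\]
which can be generated in $\cO(1)$ time per entry. Select the $k$ largest entries of these lists by (T7), resolving ties so that a prefix of each list is taken. Let $i_x$ be the length of the prefix taken from $y_x$, and let $\tau$ be the smallest selected value.

Since $y_x(i_x+1)\le\tau$, some $s<2(i_x+1)$ has $\theta(x,s)\le\tau$. By Lemma~\ref{lem:theta}, fewer than $\sum_x8(i_x+1)=8(k+p)$ contexts have frequency greater than $\tau$. If $\tau\ge1$, then at least $k$ contexts have frequency at least $\tau$. To see this, apply the lemma to each piece with $i_x\ge1$ and the power of two $s\in[i_x,2i_x)$, for which $\theta(x,s)\ge y_x(i_x)\ge\tau$.

We list all contexts of frequency at least $\tau+1$ by Lemma~\ref{lem:frequent}. If there are at least $k$, linear-time selection gives the answer. If there are fewer and $\tau=0$, we have listed every context. Otherwise we run Lemma~\ref{lem:frequent} with threshold $\tau$, skip the contexts of larger frequency, and stop once we hold $k$ contexts. These steps take $\cO(p+k)$ time.

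\paragraph{Main Result.}

\begin{theorem}\label{thm:tf}
When $f_T(X)$ is the number of occurrences of $X$, \TCPR{} has an index of size $\cO(n)$ and query time $\cO(m+k+t_\sigma)$. It can be built in $\tO(n)$ time.
\end{theorem}

\section{Lower Bounds for \CPC{} and \TCPR}\label{sec:lower}

Reading a pattern given one letter per word and writing $k$ answers takes $\Omega(m+k)$ time. We show that the remaining term is also needed. For a string $S$, let $\rank_c(S,y)$ be the number of occurrences of the letter $c$ in $S[1\dd y]$. Belazzougui and Navarro derived the following from the predecessor bounds of~\cite{PT06}.

\begin{lemma}[{\cite[Theorem~2]{BN15}}]\label{lem:bn}
In the cell-probe model with words of $w=\Theta(\log M)$ bits, any structure of size $Mw^{\cO(1)}$ for strings $S\in[1,\sigma]^M$, $\sigma\le M$, needs $\Omega(\log(\log\sigma/\log w))$ time in the worst case to compute $\rank_c(S,y)$.
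\end{lemma}

\paragraph{Reduction.} Given $S\in[1,\sigma-1]^M$, write $\#$ for the letter $\sigma$ and let
\[
T=\#^{2M}\,S\,\#^{M}.
\]
For $c\ne\#$ and $y\in[1,M]$, take $P=c$ and $q=2M-y$. An occurrence $S[j]=c$, extended by $q$ letters on both sides, covers positions $j+y$ to $4M+j-y$. It lies inside $T$ if and only if $j\le y$. In that case it starts with exactly $2M+1-j-y\ge1$ copies of $\#$, followed by $S[1]$. Only one $\#$ in $T$ is followed by a different letter. So these windows are distinct, and each occurs once. Therefore
\[
|\Ctx(c,2M-y)|=\rank_c(S,y).
\]

For \TCPR, use the \emph{recency} score $f_T(X)=\max\cen(X)$. It is occurrence-based, and Lemma~\ref{lem:wa} evaluates it in constant time after linear preprocessing. With $k=1$, the reported window reveals the largest $j\le y$ with $S[j]=c$. A table of the $M$ values $\rank_{S[j]}(S,j)$ then gives $\rank_c(S,y)$. An empty answer means that the rank is $0$.

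\paragraph{Main Result.} If $\sigma>M$, we use only $M$ letters, which changes $t_\sigma$ by a constant factor. Lemma~\ref{lem:bn} now yields:

\begin{theorem}\label{thm:lower}
Every index of size $n\log^{\cO(1)}n$ for \CPC, or for \TCPR{} with the recency score, has worst-case query time $\Omega(t_\sigma)$, already for $m=k=1$. Hence the query times in Theorems~\ref{thm:cpc} and~\ref{thm:tcpr} are optimal in near-linear space.
\end{theorem}

\section{Related Work}\label{sec:related}

The closest work is that of Li et al.~\cite{ZZT}. The ZigZag Trie, the problems \LFCS, \LCCS, and \TCPR, and the correspondence between contexts and trie nodes are theirs. Navarro~\cite{Nav20} reports all contexts in optimal time using the suffix arrays of $T$ and $T^R$, and compressed indexes for this task appear in~\cite{Nav20,ACGT23,NO26}. The maximal extension shared by all occurrences of a substring, on which Lemma~\ref{lem:jump} rests, goes back to Blumer et al.~\cite{BBHME87}. Navarro and Olivares~\cite{NO26} use the resulting graph, together with weighted ancestors, to enumerate the contexts of one pattern. Constant-time weighted ancestors in suffix trees were first obtained in~\cite{GLN14}; we need the linear-time construction of~\cite{BKPR21}.

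Our indexes borrow from range searching. Treating shallow loci separately, and charging a general range query to the pattern length at deep loci, follows Bille and G{\o}rtz~\cite{BG14}. Gagie and Gawrychowski~\cite{GG12} count labeled occurrences in a range in linear space and $\cO(m)$ time over polylogarithmic alphabets. Lemma~\ref{lem:rank} handles larger alphabets by combining the chunking used for rank queries (see~\cite{BN15}) with predecessor search over implicit lists, as in~\cite{CLP11}. The blocks of Lemma~\ref{lem:top} are in the spirit of filtering search~\cite{Cha86}, and regular sampling of leaves is standard in top-$k$ document retrieval~\cite{HSTV14}. The recent counting frameworks of~\cite{BCLPV26,PT26} treat quantities determined by the pattern alone, whereas our queries also specify $q$ or $\tau$.

\section{Conclusion}\label{sec:conclusion}

The ZigZag Trie can be built as fast as a suffix tree, and it supports counting and top-$k$ retrieval of contexts in optimal time. Apart from deterministic dictionaries, two questions remain. We do not know whether Theorem~\ref{thm:tcpr} holds in linear space for all occurrence-based scores. Our lower bound also does not cover the frequency score, for which the term $t_\sigma$ might be reducible. The results here are theoretical, and we have not evaluated them experimentally.

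\end{document}
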